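\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Diamond Message Set Groupcasting: The Capacity Region of the Combination Network by Counting Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Salman and Varanasi that determines the capacity region of the $K$-receiver combination network for the diamond message set. In this message set, two distinguished receivers share one message and have one further message each, while every other receiver wants those three messages and a fourth. The original proof rests on a five-stage Fourier--Motzkin elimination and on generalized cut-set bounds. The present one uses a linear code with a single parameter, given in closed form. The coding vectors are in general position, except that those seen by the two distinguished receivers are confined to a subspace, which forces their spans to intersect in enough dimensions to hold the common message. The converse uses Fano's inequality and the subadditivity of entropy. The proof also shows that the region is achieved with zero error and that one of its six families of inequalities is redundant. Separately, the same choice of parameters gives the inner bound of Salman and Varanasi for the discrete memoryless (DM) broadcast channel (BC), again without any elimination.
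\end{abstract}

\section{Introduction}

In groupcasting, one transmitter sends independent messages, each to its own group of receivers. The combination network of Ngai and Yeung \cite{NY} is the noiseless model in which each link from the source is observed by a fixed group of receivers. With all $2^K-1$ messages present, its capacity region was found for $K\le 3$ by Grokop and Tse \cite{GT}, and for every $K$ under symmetry assumptions by Tian \cite{Tian}. Salimi, Liu and Cui \cite{SLC} obtained the corresponding converses from a general family of outer bounds, the generalized cut-set bounds.

A second line of work allows any $K$ and any link capacities but restricts the messages. For two nested messages, Saeedi, Diggavi, Fragouli and Prabhakaran \cite{SDFP} solved the linear deterministic BC when at most two receivers want only the common message. Saeedi Bidokhti, Prabhakaran and Diggavi \cite{BPD} solved the combination network with up to three such receivers. Romero and Varanasi \cite{RV} proposed deriving results of this kind from superposition coding for the DM BC, and Salman and Varanasi did so for several pairs of messages in \cite{SV18}.

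By that route, Salman and Varanasi then found the capacity region for the four messages of the diamond message set \cite[Theorem 2]{SV}. Theirs is the only earlier proof known to us. It starts from $5K+2$ inequalities for rate-splitting and superposition coding and eliminates five split rates. The twelve families of inequalities that survive are evaluated at a particular distribution, and five of them are shown to be redundant. The converse matches the remaining ones with bounds from \cite{SLC}.

We prove the same theorem, for all $K\ge3$ and all link capacities, by elementary linear algebra. The idea is to choose the link code first and to decide only afterwards which linear functions of its input are the messages. Let $k$ be the dimension of the space spanned by the symbols that the two distinguished receivers observe. If $k$ is large, the other receivers can decode everything. If $k$ is small, the two distinguished receivers have many linear functions in common, even when they share no link. The inequalities of the capacity region guarantee that one value of $k$ serves both purposes.

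The tools are standard. Choosing each coding vector outside the spans of earlier ones is the generic code construction of Li, Yeung and Cai \cite{LYC}. Bases adapted to the subspaces of two receivers are familiar from linear deterministic broadcasting, as in \cite{SDFP}. The one bound in the converse that is not a cut-set bound is the bound of \cite{SDFP,BPD} for two nested messages, and we include its short proof. What is contributed here is the one-parameter code, which removes the need to search for a rate split.

Section \ref{sec:model} fixes the notation and the model. Section \ref{sec:results} states the capacity theorem and proves it completely. Section \ref{sec:bc}, which that proof does not use, derives the inner bound of \cite[Theorem 1]{SV} by the same idea. Section \ref{sec:conc} concludes the paper.

\section{Notation and System Model}
\label{sec:model}

\subsection{Sets and Spans}

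We write $[1:K]=\{1,\dots,K\}$. Links are indexed by the non-empty sets $S\subseteq[1:K]$, and sans serif letters denote sets of links. In particular, $\sW_i=\{S: i\in S\}$. Given vectors $g_1,\dots,g_N$ and $T\subseteq[1:N]$, we write $\spn{T}$ for the span of $\{g_t:t\in T\}$. The following counting fact will be used to place the messages.

\begin{lemma}
\label{lem:place}
Let $E_a,E_b$ be finite sets and $r_0,r_a,r_b$ non-negative integers with
\[
|E_a\cap E_b|\ge r_0,\quad |E_a|\ge r_0+r_a,\quad |E_b|\ge r_0+r_b,\quad |E_a\cup E_b|\ge r_0+r_a+r_b .
\]
Then $E_a\cap E_b$, $E_a$ and $E_b$ contain pairwise disjoint subsets of sizes $r_0$, $r_a$ and $r_b$, respectively.
\end{lemma}

\begin{IEEEproof}
Remove $r_0$ elements of $E_a\cap E_b$. List the rest of $E_a\cup E_b$, beginning with $E_a\setminus E_b$ and ending with $E_b\setminus E_a$. The first $r_a$ entries lie in $E_a$ and the last $r_b$ lie in $E_b$. They do not overlap, since the list has at least $r_a+r_b$ entries.
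\end{IEEEproof}

\subsection{System Model}

Let $K\ge3$. We call the two distinguished receivers $a=K-1$ and $b=K$, and the letter $j$ always ranges over $[1:K-2]$. There are four independent, uniformly distributed messages $M_0,M_a,M_b,M_p$, of rates $R_0,R_a,R_b,R_p$ and total rate
\[
R=R_0+R_a+R_b+R_p .
\]
Receiver $a$ wants $(M_0,M_a)$, receiver $b$ wants $(M_0,M_b)$, and each receiver $j$ wants all four. In the notation of \cite{SV}, the subscripts $0,a,b,p$ are $\overline{\phi}$, $\overline{K}$, $\overline{K-1}$, $\overline{K-1.K}$, in that order.

In $n$ uses of the combination network, link $S$ carries a function $V_S^n$ of the messages that takes at most $2^{nC_S}$ values, where $0\le C_S<\infty$. Receiver $i$ observes $Y_i^n=V_{\sW_i}^n$, where $V_\sF^n=(V_S^n:S\in\sF)$. We put
\[
\sA=\sW_a,\qquad \sB=\sW_b,\qquad C(\sF)=\sum_{S\in\sF}C_S .
\]
A rate tuple is achievable if codes of these rates exist whose probability of error tends to zero as $n\to\infty$. The capacity region is the closure of the set of such tuples.

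\section{Results}
\label{sec:results}

The following is \cite[Theorem 2]{SV}, with its down-sets written as set differences.

\begin{theorem}
\label{thm:cap}
For the diamond message set, the capacity region of the $K$-receiver combination network consists of the non-negative tuples $(R_0,R_a,R_b,R_p)$ such that, for all $j\in[1:K-2]$,
\begin{align}
R_0+R_a&\le C(\sA), \label{c1}\\
R_0+R_b&\le C(\sB), \label{c2}\\
R_0+R_a+R_b&\le C(\sA\cup\sB), \label{c3}\\
R&\le C(\sW_j), \label{c4}\\
R_0+R&\le C\big(\sW_j\setminus(\sA\cup\sB)\big)+C(\sA)+C(\sB), \label{c5}\\
R_0+R_a+R_b+R&\le C\big(\sW_j\setminus(\sA\cap\sB)\big)+C(\sA)+C(\sB). \label{c6}
\end{align}
\end{theorem}

\subsection{Proof of Achievability for Theorem \ref{thm:cap}}
\label{sec:ach}

We begin with the integer case. Suppose that link $S$ carries $c_S$ symbols of a finite field $\F_q$ and that the messages consist of $r_0,r_a,r_b,r_p$ symbols, with total $r$. Assume that these integers satisfy \eqref{c1}--\eqref{c5} in place of the capacities and rates. Let $N=\sum_S c_S$ and take $q>2^N$.

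Number the transmitted symbols $1,\dots,N$ so that those observed by $a$ or $b$ come first. Let $A,B,J\subseteq[1:N]$ be the positions observed by $a$, by $b$ and by an arbitrary receiver $j$. The parameter of the code is
\begin{equation}
k=\min\{\,r,\ |A\cup B|,\ |A|+|B|-r_0\,\}. \label{k}
\end{equation}
By \eqref{c3} and the sum of \eqref{c1} and \eqref{c2}, we have $k\ge r_0+r_a+r_b$.

\emph{1) The link code.} Fix a $k$-dimensional subspace $Z$ of $\F_q^r$. Put $Z_t=Z$ for $t\in A\cup B$, and $Z_t=\F_q^r$ for all other $t$. For $t=1,\dots,N$ in turn, choose $g_t\in Z_t$ outside every proper subspace of $Z_t$ that is spanned by a subset of $\{g_1,\dots,g_{t-1}\}$. This is possible because there are fewer than $q$ such subspaces, each with at most $|Z_t|/q$ elements.

Given $T\subseteq[1:N]$, adjoin the vectors $g_t$, $t\in T$, in increasing order of $t$. Each one raises the dimension by one unless the span is already $Z_t$. So the positions in $A\cup B$ contribute $\min\{k,|T\cap(A\cup B)|\}$ dimensions, and each later position adds one until $r$ is reached. That is,
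\begin{equation}
\dim\spn{T}=\min\{\,r,\ |T|,\ k+|T\setminus(A\cup B)|\,\}. \label{rank}
\end{equation}
The source will choose a vector $x\in\F_q^r$ and send $g_t\cdot x$ in position $t$. A receiver that observes the positions $T$ can then compute $e\cdot x$ for every $e\in\spn{T}$.

\emph{2) Receiver $j$.} By \eqref{c4}, $|J|\ge r$. Also $k+|J\setminus(A\cup B)|\ge r$, whichever term attains the minimum in \eqref{k}: this is trivial for the first, follows from $|J|\ge r$ for the second, and is \eqref{c5} for the third. Hence $\spn{J}=\F_q^r$ by \eqref{rank}, and receiver $j$ recovers $x$.

\emph{3) Receivers $a$ and $b$.} By \eqref{rank}, \eqref{k}, \eqref{c1} and \eqref{c2},
\begin{align*}
\dim\spn{A}&=\min\{|A|,k\}\ge r_0+r_a,\\
\dim\spn{B}&=\min\{|B|,k\}\ge r_0+r_b,\\
\dim\big(\spn{A}+\spn{B}\big)&=k\ge r_0+r_a+r_b .
\end{align*}
Adding the first two dimensions and subtracting the third gives
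\[
\dim\big(\spn{A}\cap\spn{B}\big)=\min\{\,k,\ |A|,\ |B|,\ |A|+|B|-k\,\}\ge r_0 ,
\]
where the last term is at least $r_0$ by \eqref{k}.

Extend a basis of $\spn{A}\cap\spn{B}$ to a basis $E_a$ of $\spn{A}$ and to a basis $E_b$ of $\spn{B}$. Then $E_a\cup E_b$ is a basis of $\spn{A}+\spn{B}$, and the four bounds just proved are the hypotheses of Lemma \ref{lem:place}. We obtain $r_0$ vectors of $\spn{A}\cap\spn{B}$, $r_a$ of $\spn{A}$ and $r_b$ of $\spn{B}$ that together are linearly independent. Assign them to the symbols of $M_0$, $M_a$ and $M_b$, respectively. Complete them to a basis of $\F_q^r$, and assign the $r_p$ new vectors to the symbols of $M_p$.

The source uses the unique $x$ for which $e\cdot x$ equals the message symbol assigned to $e$, for every vector $e$ of this basis. Then $a$ computes $(M_0,M_a)$, $b$ computes $(M_0,M_b)$, and each $j$ computes all four messages, with no error.

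\emph{4) Real rates.} Let the rates and capacities satisfy \eqref{c1}--\eqref{c5}. For a positive integer $m$, put $r_*=\lfloor mR_*\rfloor$ for $*\in\{0,a,b,p\}$ and $c_S=\lceil mC_S\rceil$. This rounding preserves \eqref{c1}--\eqref{c5}. Fix an integer $d\ge1$ with $dC_S\ge1$ whenever $C_S>0$, so that $c_S\le(m+d)C_S$ for all $S$. With $q$ a power of two, the code above fits into $(m+d)\log_2q$ uses of the network and can be repeated indefinitely. Its rates $\lfloor mR_*\rfloor/(m+d)$ tend to $R_*$ as $m\to\infty$. \hfill$\blacksquare$

\subsection{The Converse Proof for Theorem \ref{thm:cap}}

Consider a sequence of codes with vanishing probability of error. By Fano's inequality, messages that are decoded from $V_\sF^n$ have total entropy at most $H(V_\sF^n)+o(n)\le nC(\sF)+o(n)$. Taking $\sF=\sA$, $\sB$, $\sA\cup\sB$ and $\sW_j$ gives \eqref{c1}--\eqref{c4}.

Since receiver $a$ decodes $M_0$,
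\[
H(Y_a^n|M_0)=H(Y_a^n)-I(M_0;Y_a^n)\le n\big(C(\sA)-R_0\big)+o(n),
\]
and likewise for $b$. Let $\sF=\sW_j\setminus(\sA\cup\sB)$. Receiver $j$ decodes $(M_a,M_b,M_p)$, and $Y_j^n$ is a function of $(Y_a^n,Y_b^n,V_\sF^n)$. Therefore
\begin{align*}
n(R-R_0)&\le H(Y_j^n|M_0)+o(n)\\
&\le H(Y_a^n|M_0)+H(Y_b^n|M_0)+H(V_\sF^n)+o(n)\\
&\le n\big(C(\sA)+C(\sB)-2R_0+C(\sF)\big)+o(n),
\end{align*}
which gives \eqref{c5}. Finally, \eqref{c6} follows by adding \eqref{c3} and \eqref{c4}, because
\[
C(\sA\cup\sB)+C(\sW_j)=C(\sA)+C(\sB)+C(\sW_j)-C(\sA\cap\sB)
\]
and $C(\sW_j)-C(\sA\cap\sB)\le C\big(\sW_j\setminus(\sA\cap\sB)\big)$. \hfill$\blacksquare$

\begin{remark}
The proof shows that \eqref{c6} can be deleted from the theorem, and that the region is achieved by linear codes with zero error. The code also makes no use of how the receivers $j$ are connected. It serves at once every receiver whose links satisfy \eqref{c4} and \eqref{c5}.
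\end{remark}

\begin{example}
Let $K=4$, so that $a=3$ and $b=4$. Give the links $13$, $123$, $24$, $124$ and $12$ capacity one, and all others capacity zero. For the rates $(1,1,1,1)$ we get $k=3$, and \eqref{rank} is realized over $\F_2$ by
\[
V_{13}=x_1,\quad V_{123}=x_2,\quad V_{24}=x_3,\quad V_{124}=x_1+x_2+x_3,\quad V_{12}=x_4 .
\]
Receivers 1 and 2 recover $x$. Receivers 3 and 4 share no link, but each sees a plane in a three-dimensional space, and so they have a function in common, namely $x_1+x_2$. We may take $(M_0,M_a,M_b,M_p)=(x_1+x_2,\,x_1,\,x_3,\,x_4)$. The tuple $(2,0,0,2)$ satisfies \eqref{c1}--\eqref{c4} but not \eqref{c5}, so \eqref{c5} cannot be deleted.
\end{example}

\section{Inner Bound for the DM BC Without Elimination}
\label{sec:bc}

The same count gives the rate split behind \cite[Theorem 1]{SV} in closed form. Consider a DM BC $W(y_1,\dots,y_K|x)$ with the same demands, and fix a distribution on finite alphabets of the form
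\[
p(u_0)\,p(u_a|u_0)\,p(u_b|u_0)\,p(x|u_0,u_a,u_b).
\]
For $i\in\{a,b\}$, define
\begin{gather*}
I_i=I(U_0,U_i;Y_i),\qquad I_i'=I(U_i;Y_i|U_0),\qquad s_i=\min_jI(X;Y_j|U_0,U_i),\\
s=\min_jI(X;Y_j),\qquad s_0=\min_jI(X;Y_j|U_0),\qquad s_{ab}=\min_jI(X;Y_j|U_0,U_a,U_b),\\
\ell_0=\max\{R_0,R-s_0\},\quad \ell_i=\max\{R_0+R_i,R-s_i\},\quad \ell=\max\{R_0+R_a+R_b,R-s_{ab}\}.
\end{gather*}

\begin{theorem}
\label{thm:bc}
A non-negative rate tuple lies in the capacity region of the DM BC if
\begin{equation}
R\le s,\quad \ell_a\le I_a,\quad \ell_b\le I_b,\quad \ell\le I_a'+I_b,\quad \ell\le I_a+I_b',\quad \ell_0+\ell\le I_a+I_b. \label{bc}
\end{equation}
\end{theorem}

Expanding the maxima in \eqref{bc} gives the twelve families of \cite[Theorem 1]{SV}, together with $2R_0+R_a+R_b\le I_a+I_b$, which is the sum of two of them. The two statements are therefore equivalent.

\begin{IEEEproof}
The Markov chain $(U_0,U_a,U_b)\to X\to Y_j$ gives $s_0\ge s_i\ge s_{ab}\ge0$, and so $\ell_0\le\ell_i\le\ell\le R$ for $i\in\{a,b\}$. We let $\ell$ play the part of $k$. Put $\alpha=\min\{I_a,\ell\}$ and $\beta=\min\{I_b,\ell\}$, and split $R$ into
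\[
\rho_0=\alpha+\beta-\ell,\qquad \rho_a=\ell-\beta,\qquad \rho_b=\ell-\alpha,\qquad \rho_p=R-\ell .
\]
By \eqref{bc},
\begin{equation}
\begin{gathered}
\rho_0=\min\{\ell,\,I_a,\,I_b,\,I_a+I_b-\ell\}\ge\ell_0,\\
\rho_0+\rho_a=\alpha\ge\ell_a,\qquad \rho_0+\rho_b=\beta\ge\ell_b,\qquad \rho_0+\rho_a+\rho_b=\ell .
\end{gathered}
\label{rho}
\end{equation}
In particular, all four parts are non-negative.

Fix $0<\eta<1$. Let each message $M_*$ have $\lfloor n(1-\eta)R_*\rfloor$ bits, and introduce indices $w_0,w_a,w_b,w_p$, where $w_*$ has $\lceil n(1-\eta)\rho_*\rceil$ bits. By \eqref{rho} and the first term of each maximum, Lemma \ref{lem:place} applies to the bit positions of $(w_0,w_a)$ and $(w_0,w_b)$. It places $M_0$ in $w_0$, $M_a$ in $(w_0,w_a)$ and $M_b$ in $(w_0,w_b)$, without overlap. Since the $\rho_*$ sum to $R$, the message $M_p$ fits into the positions left over. Any unused bits are set to zero.

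We send the indices by the superposition code of \cite{RV,SV}. Draw codewords $u_0^n(w_0)$, $u_a^n(w_0,w_a)$, $u_b^n(w_0,w_b)$ and $x^n(w_0,w_a,w_b,w_p)$ memorylessly from the four factors of the distribution, each independently given the codewords it is conditioned on. Receiver $i\in\{a,b\}$ looks for the unique $(w_0,w_i)$, and receiver $j$ for the unique $(w_0,w_a,w_b,w_p)$, whose codewords are jointly $\epsilon$-typical with its output. The transmitted indices pass this test with probability tending to one.

For a competing tuple we use the joint typicality lemma \cite[Section 2.5]{EK}: given a pmf $p(q,v,y)$, if $\tilde V^n$ is drawn from $\prod_tp(v_t|q_t)$, independently of $Y^n$ given $Q^n$, then $(Q^n,\tilde V^n,Y^n)$ is $\epsilon$-typical with probability at most $2^{-n(I(V;Y|Q)-\delta(\epsilon))}$, where $\delta(\epsilon)\to0$ as $\epsilon\to0$. Here $Q^n$ consists of the codewords that the competitor shares with the transmitted tuple, and $\tilde V^n$ of its other codewords. The hypothesis holds because $U_a$ and $U_b$ are independent given $U_0$. Up to exchanging $a$ and $b$, the cases are as follows.
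\[
\begin{array}{c|l|l}
\text{Receiver}&\text{Competitor}&\text{Condition }\rho\le I\\ \hline
a& w_0\text{ wrong}&\alpha\le I_a\\
a& \text{only }w_a\text{ wrong}&\ell-\beta\le I_a'\\
j& w_0\text{ wrong}&R\le s\\
j& w_0\text{ right};\ w_a,w_b\text{ wrong}&R-\rho_0\le s_0\\
j& w_0,w_a\text{ right};\ w_b\text{ wrong}&R-\alpha\le s_a\\
j& \text{only }w_p\text{ wrong}&R-\ell\le s_{ab}
\end{array}
\]
The first three conditions hold by \eqref{bc} and the definitions of $\alpha$ and $\beta$. The last three hold by \eqref{rho} and the second term of each maximum. Each row has at most $2^{n(1-\eta)\rho+4}$ competitors, and none if $\rho=0$. Each competitor passes the test with probability at most $2^{-n(I-\delta(\epsilon))}$. For small $\epsilon$, the union bound shows that the error probability, averaged over codebooks, tends to zero. Letting $\eta\to0$ completes the proof.
\end{IEEEproof}

\begin{remark}
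This also recovers the observation in \cite{SV} that a single distribution makes the inner bound tight for the combination network. Take the $V_S$ independent and uniform on alphabets of size $2^{C_S}$, and $(U_0,U_a,U_b)=(V_{\sA\cap\sB},V_\sA,V_\sB)$. Then $I_a=C(\sA)$, $I_b=C(\sB)$ and $I_a'+I_b=I_a+I_b'=C(\sA\cup\sB)$. Assume \eqref{c1}--\eqref{c5}. By \eqref{c4}, $R\le s$, and $R-s_0$, $R-s_a$, $R-s_b$, $R-s_{ab}$ are at most $C(\sA\cap\sB)$, $C(\sA)$, $C(\sB)$, $C(\sA\cup\sB)$, respectively. With \eqref{c1}--\eqref{c3}, this gives the first five conditions in \eqref{bc}, and also the sixth if $\ell_0=R-s_0$. If $\ell_0=R_0$, the sixth follows from \eqref{c5} and the sum of \eqref{c1} and \eqref{c2}. The extension with binning in \cite[Theorem 3]{SV} plays no part in the capacity result and is not treated here.
\end{remark}

\section{Conclusion}
\label{sec:conc}

The capacity region of the combination network for the diamond message set is described by the cut-set bounds \eqref{c1}--\eqref{c4} and one further family, \eqref{c5}. Achieving it comes down to choosing one number, the dimension $k$ exposed to the two distinguished receivers. The family \eqref{c5} says that $k$ can be small enough for their spans to overlap in the common message, and still large enough for every other receiver to decode. The same choice, made with mutual informations in place of dimensions, gives the rate split for the DM BC.

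\end{document}
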